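\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Envelopes and dyadic cubes\\in locally homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorem of Bramanti and Zhu on dyadic cubes in
locally homogeneous spaces, and of their local estimates for singular
integrals, fractional integrals and commutators. The cubes are the interiors
of the fibres of maps supplied by K\"onig's lemma. The estimates need no cubes
at all: a small ball, thickened by a geometric sequence of radii, is already a
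space of homogeneous type.
\end{abstract}

\section{Introduction}

\subsubsection*{Motivation}

Interior estimates for subelliptic equations involve a quasidistance $\rho$
and a measure $\mu$ which is known to be doubling only on small balls far from
the boundary. To use the theory of Coifman and Weiss \cite{CW} on a set $G$
one needs more, namely
\begin{equation}
\mu(B(x,2r)\cap G)\leq c\,\mu(B(x,r)\cap G)\quad\text{for all }x\in G,\ r>0,
\label{doubling}
\end{equation}
and this may fail even if $G$ is a ball. Bramanti and Zhu \cite{BZ} introduced
locally homogeneous spaces to deal with this difficulty. Adapting a
construction of Christ \cite{C}, they produce open dyadic cubes which satisfy
(\ref{doubling}). They then show that each small ball lies, up to a null set,
in a comparable finite union of cubes which again satisfies (\ref{doubling}),
and they apply the classical estimates on that union. The cubes have further
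uses, see \cite{BF}. For direct developments of Calder\'on--Zygmund theory in
locally doubling metric spaces, see \cite{BB2} and \cite{CR}.

Christ's construction has been streamlined by Hyt\"onen and Kairema
\cite{HK1}, and by K\"aenm\"aki, Rajala and Suomala \cite{KRS}, whose
construction of Borel cubes in a metric space is the shortest we know. In all
these papers a cube is assembled from the descendants of a vertex in a tree,
as a union of balls or as a closure. One must then prove that the resulting
sets are disjoint, or remove their overlaps, and check that they cover the
space. The theorem of \cite{BZ} asks in addition for open cubes, a null
exceptional set, condition (\ref{doubling}), and confinement to a prescribed
domain. Our aim is to reach all these conclusions by a shorter route.

\subsubsection*{Main results}

Theorem \ref{cubes} is the dyadic cube theorem \cite[Thm.~3.1]{BZ}. We obtain
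its doubling property at every point of a cube, and we correct a slip in the
location of the exceptional set (Remark \ref{slip}). Theorem \ref{ball}
encloses every small ball in a comparable space of homogeneous type, with no
exceptional set. The proofs of these two theorems are self-contained.

Theorems \ref{singular}, \ref{fractional} and \ref{commutators} are the
estimates of \cite{BZ} for singular integrals, fractional integrals and their
commutators. As in that paper, we deduce them from the classical theorems on
spaces of homogeneous type, which are stated in the Appendix. No result of
\cite{BZ} is used. We do not revisit its complements on the maximal function,
on general positive kernels and on quasisymmetric $\rho$.

\subsubsection*{Strategy}

There are two devices. The first is to thicken a set successively by
$r,\delta r,\delta^{2}r,\ldots$ The union, which we call an \emph{envelope},
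contains a ball of comparable radius near each of its points at every scale,
and so satisfies (\ref{doubling}). For the analytic theorems, this replaces
the whole dyadic construction.

The second is to assign to each point a branch of the tree, instead of
assigning a set to each vertex. A branch which stays close to the point exists
by K\"onig's lemma. The points whose branches pass through a given vertex form
a fibre, and the fibres are nested partitions by definition. Their interiors
are the cubes. Thus there are no closed cubes to compare, no overlaps to
remove and no disjointness lemma. A single inclusion, (\ref{key}) below, gives
both the doubling property and the null boundaries, without Lebesgue's
differentiation theorem.

Several ingredients are borrowed. Iterated thickening is the idea by which
Mac\'{\i}as and Segovia \cite{MS} found an equivalent quasidistance whose balls
are spaces of homogeneous type. A variant appears in \cite{BZ}, where it only
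serves to place the centres of the cubes. The tree of nets comes from
\cite{C}, and the nearest-point rule for parents from \cite{KRS}, where the
space of branches is used, once the cubes have been built, to construct
measures. Plumpness is a notion of Martio and V\"ais\"al\"a; its discrete
form, its link with cubes, and the choice of nets deep inside a plump set are
in \cite{HK2}. That porous sets are null is a standard fact, used for the same
purpose in \cite{KRS}; we include the short argument.

\subsubsection*{Plan of the paper}

Section \ref{sec frame} fixes the setting. Envelopes are constructed in
Section \ref{sec env} and cubes in Section \ref{sec cubes}. Sections
\ref{sec int} and \ref{sec comm}, which are independent of Section
\ref{sec cubes}, contain the integral estimates. The Appendix lists the
classical results which they require.

\section{The framework of locally homogeneous spaces}\label{sec frame}

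Let $\rho:\Omega\times\Omega\rightarrow[0,\infty)$ and
$B(x,r)=\{y\in\Omega:\rho(x,y)<r\}$. A set is open if it contains a ball about
each of its points.

\begin{definition}[\cite{BZ}]
The quadruple $(\Omega,\{\Omega_{n}\}_{n\geq1},\rho,\mu)$ is a \emph{locally
homogeneous space} if, for suitable $\varepsilon_{n}>0$, $B_{n}\geq1$,
$C_{n}>1$:
\begin{enumerate}
\item[(H1)] $\rho$ is symmetric and vanishes exactly on the diagonal;
\item[(H2)] balls are open, and
$\overline{B(x,r)}\subset\{y:\rho(x,y)\leq r\}$;
\item[(H3)] $\mu$ is a positive regular Borel measure;
\item[(H4)] the $\Omega_{n}$ are bounded measurable sets with compact closure,
increasing to $\Omega$, and $B(x,2\varepsilon_{n})\subset\Omega_{n+1}$ for
$x\in\Omega_{n}$;
\item[(H5)] $\rho(x,y)\leq B_{n}(\rho(x,z)+\rho(z,y))$ for
$x,y,z\in\Omega_{n}$;
\item[(H6)] $0<\mu(B(x,2r))\leq C_{n}\mu(B(x,r))<\infty$ for $x\in\Omega_{n}$,
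$0<r\leq\varepsilon_{n}$.
\end{enumerate}
\end{definition}

From now on $n$ is fixed, $\Omega_{n}\neq\emptyset$, and
\[
A=B_{n+2},\qquad
\varepsilon=\min\{1,\varepsilon_{n},\varepsilon_{n+1},\varepsilon_{n+2}\},\qquad
\delta=\frac{\varepsilon}{20A^{4}}.
\]
The triangle inequality will always be used in $\Omega_{n+2}$, with constant
$A$. A constant \emph{depends on $n$} if it is determined by
$\varepsilon_{m},B_{m},C_{m}$ for $n\leq m\leq n+2$. The letter $c$ denotes a
positive constant which may change at each occurrence.

By compactness, $\Omega_{n+1}$ is covered by finitely many balls of any given
radius with centres in $\Omega_{n+1}$. Hence $\mu(\Omega_{n+1})<\infty$, and
for each $r>0$ the $r$-separated subsets of $\Omega_{n+1}$ have bounded
cardinality. Moreover, if $x,y\in\Omega_{n+1}$, $t>0$ and $0<\kappa\leq1$, then
\begin{equation}
\rho(x,y)\leq t\leq\varepsilon/A\quad\Longrightarrow\quad
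\mu(B(x,t))\leq c\,\mu(B(y,\kappa t)),
\label{compare}
\end{equation}
with $c$ depending on $n$ and $\kappa$. Indeed $B(x,t)\subset\Omega_{n+2}$, so
$B(x,t)\subset B(y,2At)$, and (H6) can be iterated at $y$.

\begin{definition}
Let $0<d\leq\varepsilon/(2A)$ and $0<\kappa\leq1$. An open set
$G\subset\Omega_{n+1}$ is \emph{$(d,\kappa)$-plump} if, for every $x\in G$, we
have $G\subset B(x,d)$ and each of the sets $G\cap B(x,\delta^{j}d)$,
$j\geq0$, contains a ball of radius $\kappa\delta^{j}d$.
\end{definition}

\begin{lemma}\label{plump}
If $G$ is $(d,\kappa)$-plump, then
\begin{equation}
\mu(B(x,2t))\leq c\,\mu(B(x,t)\cap G)\quad\text{for }x\in G,\ 0<t\leq d.
\label{thick}
\end{equation}
Consequently $G$ satisfies (\ref{doubling}), that is, $(G,\rho,\mu)$ is a space
of homogeneous type. The constants depend only on $n$ and $\kappa$.
\end{lemma}

\begin{proof}
Taking the least $j\geq0$ with $\delta^{j}d\leq t$, we find a ball of radius
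$\kappa\delta t$ inside $B(x,t)\cap G$, and (\ref{thick}) follows from
(\ref{compare}). For $t>d$, both sets in (\ref{doubling}) equal $G$.
\end{proof}

\section{Envelopes of sets and of balls}\label{sec env}

For $S\subset\Omega_{n}$ and $0<r\leq\delta$, define the \emph{envelope}
$U(S,r)$ by
\[
S_{0}=S,\qquad S_{j+1}=\bigcup_{y\in S_{j}}B(y,\delta^{j}r),\qquad
U(S,r)=\bigcup_{j\geq0}S_{j}.
\]
The sets $S_{j}$ increase, and $U(S,r)$ is open.

\begin{lemma}\label{envelope}
We have $U(S,r)\subset\Omega_{n+1}$. For every $x\in U(S,r)$ and $j\geq0$
there is $y\in S_{j}$ with $\rho(x,y)<2A\delta^{j}r$.
\end{lemma}

\begin{proof}
We prove both claims for $x\in S_{m}$ by induction on $m$, the case $m=0$
being trivial. If $S_{m-1}\subset\Omega_{n+1}$, then
$S_{m}\subset\Omega_{n+2}$, so the triangle inequality holds in $S_{m}$. For
$j\geq m$ take $y=x$, and then let $j$ decrease. If $y\in S_{j+1}$ satisfies
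$\rho(x,y)<2A\delta^{j+1}r\leq\delta^{j}r$, choose $y'\in S_{j}$ with
$\rho(y,y')<\delta^{j}r$; then $\rho(x,y')<2A\delta^{j}r$. At $j=0$ we find a
point of $\Omega_{n}$ at distance less than $2Ar\leq2\varepsilon_{n}$ from
$x$, so $x\in\Omega_{n+1}$.
\end{proof}

\begin{theorem}\label{ball}
For $\overline{x}\in\Omega_{n}$ and $0<R\leq\delta$, the open set
$F_{R}=U(\{\overline{x}\},R)$ satisfies
\[
B(\overline{x},R)\subset F_{R}\subset B(\overline{x},2AR)\subset\Omega_{n+1},
\qquad\mu(F_{R})\leq c\,\mu(B(\overline{x},R)),
\]
and is $(4A^{2}R,(4A^{2})^{-1})$-plump. In particular it is a space of
homogeneous type. The doubling constant and $c$ depend only on $n$.
\end{theorem}

\begin{proof}
We have $S_{1}=B(\overline{x},R)$, and Lemma \ref{envelope} with $j=0$ gives
$F_{R}\subset B(\overline{x},2AR)$. Hence all distances in $F_{R}$ are less
than $4A^{2}R$, and (\ref{compare}) bounds $\mu(F_{R})$. Given $x\in F_{R}$
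and $j\geq0$, the point $y$ of Lemma \ref{envelope} satisfies
$B(y,\delta^{j}R)\subset F_{R}\cap B(x,4A^{2}\delta^{j}R)$. Now apply Lemma
\ref{plump}.
\end{proof}

\section{Dyadic cubes as interiors of fibres}\label{sec cubes}

\begin{theorem}\label{cubes}
There are finite sets $Z_{k}\subset\Omega_{n+1}$ $(k\geq1)$, open sets
$Q_{z}^{k}$ $(z\in Z_{k})$ called cubes of generation $k$, a null set
$E\subset\Omega_{n+1}$, and positive constants $a_{0},c_{0},c_{1},c_{2}$
depending on $n$, such that for all $k\geq1$ and $z\in Z_{k}$:
\begin{enumerate}
\item[(a)] $B(z,a_{0}\delta^{k})\subset Q_{z}^{k}$;
\item[(b)] $Q_{z}^{k}\subset\Omega_{n+1}$;
\item[(c)] for $1\leq l\leq k$, some cube of generation $l$ contains
$Q_{z}^{k}$;
\item[(d)] $\operatorname{diam}Q_{z}^{k}<c_{1}\delta^{k}$ and
$\overline{Q_{z}^{k}}\subset B(z,c_{1}\delta^{k})$;
\item[(e)] a cube of generation $m\geq k$ is either contained in $Q_{z}^{k}$
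or disjoint from it;
\item[(f)] the cubes of generation $k$ cover $\Omega_{n}\setminus E$;
\item[(g)] each point of $Q_{z}^{k}\setminus E$ lies in a cube of every
generation;
\item[(h)] for all $x\in Q_{z}^{k}$ and $r>0$ we have
$\mu(B(x,2r)\cap Q_{z}^{k})\leq c_{2}\mu(B(x,r)\cap Q_{z}^{k})$ and
\[
\mu(B(x,r)\cap Q_{z}^{k})\geq
\begin{cases}
c_{0}\mu(B(x,r)) & \text{if }r\leq\delta^{k},\\
c_{0}\mu(Q_{z}^{k}) & \text{if }r>\delta^{k}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X=U(\Omega_{n},\delta)=\bigcup_{k}S_{k}$, so that
$\Omega_{n}\subset X\subset\Omega_{n+1}$. Let $Z_{k}$ be a maximal subset of
$S_{k}$ with mutual distances at least $\delta^{k}$; it is finite. By
construction $B(z,\delta^{k+1})\subset X$ for $z\in Z_{k}$. By Lemma
\ref{envelope}, each $x\in X$ is at distance less than
$2A\delta^{k+1}\leq\delta^{k}$ from $S_{k}$, hence less than $2A\delta^{k}$
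from $Z_{k}$. For $w\in Z_{k+1}$, let $p_{k}(w)$ be a point of $Z_{k}$ nearest
to $w$.

\smallskip\emph{The cubes.} For $x\in X$, the sets
$N_{k}(x)=Z_{k}\cap B(x,4A^{2}\delta^{k})$ are finite and nonempty. Also
$p_{k}$ maps $N_{k+1}(x)$ into $N_{k}(x)$, because
\[
A(4A^{2}\delta^{k+1}+2A\delta^{k})\leq4A^{2}\delta^{k}.
\]
By K\"onig's lemma (an inverse sequence of nonempty finite sets has a nonempty
limit), we can choose points
\[
\pi_{k}(x)\in N_{k}(x)\quad\text{with}\quad\pi_{k}(x)=p_{k}(\pi_{k+1}(x)),
\qquad k\geq1.
\]
Make such a choice for every $x\in X$; no measurability is needed. Set
\[
Q_{z}^{k}=\text{the interior of the fibre }\pi_{k}^{-1}(z),\qquad
a_{0}=\delta,\qquad c_{1}=9A^{3}.
\]
The fibres of $\pi_{k}$ partition $X$, and those of $\pi_{k+1}$ refine them.
This gives (b), (c) and (e). The fibre $\pi_{k}^{-1}(z)$ lies in
$B(z,4A^{2}\delta^{k})$, so its diameter is at most $8A^{3}\delta^{k}$.
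Together with (H2), this gives (d).

\smallskip\emph{Proof of (a).} Let $x\in B(z,\delta^{k+1})$ and
$w=\pi_{k+1}(x)$. Then $\rho(w,z)<5A^{3}\delta^{k+1}$. Since
$\pi_{k}(x)=p_{k}(w)$ is at least as close to $w$ as $z$ is,
\[
\rho(\pi_{k}(x),z)\leq2A\rho(w,z)<10A^{4}\delta^{k+1}<\delta^{k}.
\]
Hence $\pi_{k}(x)=z$. As balls are open, (a) follows.

For $x\in X$, the ball $B(\pi_{m}(x),\delta^{m+1})$ therefore lies in the same
fibre of $\pi_{m}$ as $x$. Consequently
\begin{equation}
B(\pi_{m}(x),\delta^{m+1})\subset Q_{\pi_{k}(x)}^{k}\cap B(x,c_{1}\delta^{m})
\quad\text{for all }x\in X,\ m\geq k.
\label{key}
\end{equation}

\emph{Proof of (h).} By (d) and (\ref{key}), $Q_{z}^{k}$ is
$(c_{1}\delta^{k},\delta/c_{1})$-plump. Lemma \ref{plump} gives the doubling
inequality and the lower bound for $r\leq\delta^{k}$. The bound for
$r>\delta^{k}$ follows from the one for $r=\delta^{k}$, since
$\mu(Q_{z}^{k})\leq\mu(B(x,c_{1}\delta^{k}))\leq c\,\mu(B(x,\delta^{k}))$.

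\smallskip\emph{Proof of (f) and (g).} It suffices to show that each
$E_{k}=X\setminus\bigcup_{z}Q_{z}^{k}$ is null, and to put
$E=\bigcup_{k}E_{k}$. For $m\geq k$ let
\[
W_{m}=(X\setminus E_{k})\cap\bigcup_{x\in E_{k}}B(x,c_{1}\delta^{m}).
\]
The balls $B(w,\delta^{m+1})$, $w\in\pi_{m}(E_{k})$, lie in distinct fibres,
so they are disjoint. By (\ref{key}) they lie in $W_{m}$. The concentric balls
of radius $4A^{2}\delta^{m}$ cover $E_{k}$. Thus (\ref{compare}) yields
\[
\mu(E_{k})\leq c\sum_{w\in\pi_{m}(E_{k})}\mu(B(w,\delta^{m+1}))
\leq c\,\mu(W_{m}),
\]
with $c$ independent of $m$. Since $X\setminus E_{k}$ is open, the open sets
$W_{m}$ decrease to the empty set. They have finite measure, so
$\mu(E_{k})=0$.
\end{proof}

\begin{remark}\label{slip}
The statement in \cite{BZ} has $E\subset\Omega_{n}$, but the proof there
enlarges $E$ on reaching (g), and this cannot be avoided. On the real line,
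let $\Omega_{1}\subset[0,1]$ be compact, nowhere dense and of positive
Lebesgue measure, and let $\Omega_{m}=[-m,m]$ for $m\geq2$. For $n=1$ there is
at least one cube by (f), and it contains an open interval $J$ disjoint from
$\Omega_{1}$. If $E\subset\Omega_{1}$, then (g), (e) and connectedness force
$J$ into a single cube of each generation, contradicting (d). Only (g) is
affected: (f) holds with $E\cap\Omega_{n}$, and our (h) has no exceptional
points.
\end{remark}

\section{Singular and fractional integrals on small balls}\label{sec int}

Write $V(x,y)=\mu(B(x,\rho(x,y)))$. By (\ref{compare}), $V(x,y)$ and $V(y,x)$
are comparable when $x,y\in\Omega_{n+1}$ and $\rho(x,y)\leq\varepsilon/A$. The
norm of $C^{\eta}$ is the sum of the supremum norm and the H\"older seminorm.

\medskip\noindent\textbf{Assumption (H7).} Let $\overline{x}\in\Omega_{n}$ and
$R_{0}<2\varepsilon_{n}$. Let $K(x,y)$ be a measurable kernel defined for
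distinct $x,y\in B(\overline{x},R_{0})$, and let $\rho'$ be a quasidistance on
$\Omega_{n+1}$ with $\Lambda^{-1}\rho\leq\rho'\leq\Lambda\rho$,
$\Lambda\geq1$. Let $R>0$ satisfy
\begin{equation}
3A^{2}\Lambda^{2}R\leq\min\{R_{0},\delta\}.
\label{small}
\end{equation}
Let $a,b:\Omega_{n+1}\rightarrow[0,1]$ vanish outside $B=B(\overline{x},R)$
and satisfy, for some $\alpha,L>0$,
\[
|a(x)-a(y)|+|b(x)-b(y)|\leq L(\rho(x,y)/R)^{\alpha}.
\]
Put $\widetilde{K}(x,y)=a(x)K(x,y)b(y)$, extended by zero outside $B\times B$.

\medskip
Condition (\ref{small}) holds whenever $cR\leq R_{0}$ for a suitable $c$
depending on $n$ and $\Lambda$, which is the form of the restriction in
\cite{BZ}. It ensures that $F_{R}\subset B(\overline{x},R_{0})$.

The \emph{standard estimates} with exponents $\nu\in[0,1)$, $\beta>0$ are
\begin{gather}
|K(x,y)|\leq C_{K}\frac{\rho(x,y)^{\nu}}{V(x,y)},\label{size}\\
\begin{split}
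|K(x_{0},y)-K(x,y)|&+|K(y,x_{0})-K(y,x)|\\
&\leq C_{K}\frac{\rho(x_{0},y)^{\nu}}{V(x_{0},y)}
\left(\frac{\rho(x_{0},x)}{\rho(x_{0},y)}\right)^{\beta},
\end{split}\label{smooth}
\end{gather}
the latter for $\rho(x_{0},y)>M\rho(x_{0},x)$, with a fixed $M>1$. The
\emph{cancellation condition} is
\begin{equation}
\left|\int_{s<\rho'(x,y)<t}K(x,y)\,d\mu(y)\right|
+\left|\int_{s<\rho'(x,y)<t}K(y,x)\,d\mu(y)\right|\leq C_{K},
\label{cancel}
\end{equation}
for a.e.\ $x$ and all $0<s<t$ such that
$\{y\in\Omega_{n+1}:\rho'(x,y)<t\}\subset B(\overline{x},R_{0})$. The
\emph{convergence condition} asks that, for a.e.\ $x$, the first of these
integrals have a limit as $s\rightarrow0$. Below, constants may depend on $n$,
on the exponents, and on $C_{K},M,L,\Lambda$. They do not depend on $R$ unless
we say so.

\begin{proposition}\label{kernel}
Assume (H7) and the standard estimates for $K$.

(i) $\widetilde{K}$ satisfies the standard estimates on $F_{R}$, with exponents
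$\nu$ and $\min\{\alpha,\beta\}$.

(ii) If $\nu=0$ and $K$ satisfies the cancellation and convergence conditions,
then so does $\widetilde{K}$, for a.e.\ $x\in F_{R}$ and all $0<s<t$, with
integrals taken over $F_{R}$.
\end{proposition}

\begin{proof}
(i) The bound (\ref{size}) is clear. For (\ref{smooth}), write
\[
|\widetilde{K}(x_{0},y)-\widetilde{K}(x,y)|
\leq|K(x_{0},y)-K(x,y)|+L(\rho(x_{0},x)/R)^{\alpha}|K(x_{0},y)|
\]
and use $\rho(x_{0},y)<4A^{2}R$. The transposed kernel is treated in the same
way.

(ii) We may suppose $x\in B$. Since $\rho'(x,y)<2A\Lambda R$ for $y\in B$, we
may also suppose $t\leq2A\Lambda R$. By (\ref{small}), such $t$ are admissible
in (\ref{cancel}). As $b$ vanishes outside $F_{R}$, we can integrate over the
full shell $\Sigma=\{y\in\Omega_{n+1}:s<\rho'(x,y)<t\}$:
\begin{align*}
\int_{\Sigma}\widetilde{K}(x,y)\,d\mu(y)
={}&a(x)b(x)\int_{\Sigma}K(x,y)\,d\mu(y)\\
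&+a(x)\int_{\Sigma}K(x,y)(b(y)-b(x))\,d\mu(y).
\end{align*}
The first term is bounded, and converges as $s\rightarrow0$, by hypothesis. The
second is bounded and converges absolutely. Indeed, with
$\tau=2A\Lambda^{2}R$, splitting into the annuli
$2^{-j-1}\tau\leq\rho(x,y)<2^{-j}\tau$ gives
\[
\int_{0<\rho(x,y)<\tau}\frac{(\rho(x,y)/R)^{\alpha}}{V(x,y)}\,d\mu(y)
\leq C_{n+1}\sum_{j\geq0}(2^{-j}\tau/R)^{\alpha}\leq c.
\]
Exchanging the roles of $a$ and $b$ bounds the transposed integral.
\end{proof}

\medskip
Passing from $\Omega$ to $F_{R}$ can only decrease the measure of a ball.
Hence upper bounds with $V$ in the denominator imply the corresponding
intrinsic bounds in the space $F_{R}$.

\begin{theorem}[Singular integrals]\label{singular}
Assume (H7), the standard estimates with $\nu=0$, and the cancellation and
convergence conditions. Then the operator
\[
Tf(x)=\lim_{s\rightarrow0}\int_{B\cap\{\rho'(x,y)>s\}}
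\widetilde{K}(x,y)f(y)\,d\mu(y),
\]
defined first on H\"older functions and then by continuity, satisfies
\[
\|Tf\|_{L^{p}(B)}\leq c\|f\|_{L^{p}(B)},\qquad
\mu(\{x\in B:|Tf(x)|>\lambda\})\leq\frac{c}{\lambda}\|f\|_{L^{1}(B)}
\]
for $1<p<\infty$ and $\lambda>0$, with $c$ independent of $R$. If in addition
\[
\widetilde{h}(x)=\lim_{s\rightarrow0}\int_{\rho'(x,y)>s}
\widetilde{K}(x,y)\,d\mu(y)
\]
defines a function in $C^{\gamma}(\Omega_{n+1})$, then for
$0<\eta<\min\{\alpha,\beta,\gamma\}$
\[
\|Tf\|_{C^{\eta}(B)}\leq c\|f\|_{C^{\eta}(B(\overline{x},2AR))},
\]
where $c$ now depends also on $R$ and on $\|\widetilde{h}\|_{C^{\gamma}}$.
\end{theorem}

\begin{proof}
Since $B\subset F_{R}$, $T$ is the singular integral with kernel
$\widetilde{K}$ on $F_{R}$, and $T1=\widetilde{h}$ there. By Theorem
\ref{ball} and Proposition \ref{kernel}, Theorem \ref{A} applies on $F_{R}$
with structural constants independent of $R$. For the first two estimates,
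extend $f$ by zero from $B$ to $F_{R}$. For the third, restrict $f$ from
$B(\overline{x},2AR)$ to $F_{R}$.
\end{proof}

\begin{theorem}[Fractional integrals]\label{fractional}
Assume (H7), let $0<\nu<1$, and put
$If(x)=\int_{B}\widetilde{K}(x,y)f(y)\,d\mu(y)$.

(i) If $0\leq K\leq C_{K}V^{\nu-1}$, $1<p<1/\nu$ and $1/q=1/p-\nu$, then
$\|If\|_{L^{q}(B)}\leq c\|f\|_{L^{p}(B)}$, with $c$ independent of $R$.

(ii) If $K$ satisfies the standard estimates and
$0<\eta<\min\{\alpha,\beta,\nu\}$, then
$\|If\|_{C^{\eta}(B)}\leq c\|f\|_{C^{\eta}(B(\overline{x},2AR))}$, with $c$
depending also on $R$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{Frac} on $F_{R}$, using $0\leq\widetilde{K}\leq K$ for (i)
and Proposition \ref{kernel}(i) for (ii). Extend or restrict $f$ as before.
\end{proof}

\section{Commutators with local $BMO$ and $VMO$ functions}\label{sec comm}

Let $u_{D}$ denote the mean of $u$ over $D$. For $u\in L^{1}(\Omega_{n+3})$ and
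$0<t\leq\varepsilon_{n+2}$, put
\[
\omega_{u}(t)=\sup\left\{\frac{1}{\mu(D)}\int_{D}|u-u_{D}|\,d\mu:
D=B(x,s),\ x\in\Omega_{n+2},\ 0<s\leq t\right\}.
\]
The space $BMO_{loc}(\Omega_{n+2},\Omega_{n+3})$ is defined by the seminorm
$\omega_{u}(\varepsilon_{n+2})$, and its subspace $VMO_{loc}$ by the condition
$\omega_{u}(t)\rightarrow0$ as $t\rightarrow0$.

\begin{theorem}\label{commutators}
Let $u\in BMO_{loc}(\Omega_{n+2},\Omega_{n+3})$ and $0<r\leq R$. Let
$f\in L^{p}(B(\overline{x},r))$ be extended by zero.

(i) Under the hypotheses of the $L^{p}$ estimate in Theorem \ref{singular},
\[
\|T(uf)-uTf\|_{L^{p}(B(\overline{x},r))}
\leq c\,\omega_{u}(4A^{2}r)\|f\|_{L^{p}}.
\]

(ii) Under the hypotheses of Theorem \ref{fractional}(i),
\[
\left\|\int_{B}\widetilde{K}(\cdot,y)|u(\cdot)-u(y)|f(y)\,d\mu(y)
\right\|_{L^{q}(B(\overline{x},r))}\leq c\,\omega_{u}(4A^{2}r)\|f\|_{L^{p}}.
\]
Here $c$ is independent of $u$, $r$ and $R$. In particular, both operators are
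bounded on $B$ by a multiple of the $BMO_{loc}$ seminorm, and their norms on
$B(\overline{x},r)$ tend to zero with $r$ if $u\in VMO_{loc}$.
\end{theorem}

\begin{proof}
Let $D=B(x,t)$ with $x\in F_{r}$ and $t\leq4A^{2}r$. By (\ref{thick}),
\[
\frac{1}{\mu(D\cap F_{r})}\int_{D\cap F_{r}}|u-u_{D\cap F_{r}}|\,d\mu
\leq\frac{c}{\mu(D)}\int_{D}|u-u_{D}|\,d\mu\leq c\,\omega_{u}(4A^{2}r).
\]
Larger values of $t$ give no new sets $D\cap F_{r}$, so
$\|u\|_{BMO(F_{r})}\leq c\,\omega_{u}(4A^{2}r)$. By construction
$F_{r}\subset F_{R}$. Hence $\chi_{F_{r}}T\chi_{F_{r}}$ is bounded on
$L^{2}(F_{r})$ and has a standard kernel, with constants independent of $r$
and $R$. Theorems \ref{Comm} and \ref{Frac}(i), applied on $F_{r}$, give (i)
and (ii).
\end{proof}

\section{Appendix. Classical estimates in spaces of homogeneous type}

Here $(G,\rho,\mu)$ is a bounded space of homogeneous type with open balls and
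regular Borel measure. Balls, $V$, integrals and $BMO$ refer to $G$, and
$\rho'$ is a quasidistance with $\Lambda^{-1}\rho\leq\rho'\leq\Lambda\rho$.
The bounds depend on $G$ only through its triangle and doubling constants,
except that the H\"older bounds also depend on its diameter.

\begin{theorem}\label{A}
Let $K$ satisfy (\ref{size}) and (\ref{smooth}) with $\nu=0$, and
(\ref{cancel}) for a.e.\ $x$ and all $0<s<t$. Suppose that
$h(x)=\lim_{s\rightarrow0}\int_{\rho'(x,y)>s}K(x,y)\,d\mu(y)$ exists a.e. Then
\[
Tf(x)=\lim_{s\rightarrow0}\int_{\rho'(x,y)>s}K(x,y)f(y)\,d\mu(y)
\]
extends from H\"older functions to an operator which is bounded on $L^{p}(G)$,
$1<p<\infty$, and of weak type $(1,1)$. If $h$ exists everywhere and belongs to
$C^{\gamma}(G)$, then $T$ is bounded on $C^{\eta}(G)$ for
$0<\eta<\min\{\beta,\gamma\}$.
\end{theorem}

The first part follows from \cite{C} and \cite{CW}; see
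\cite[Thms.~4.1, 4.5]{BC} for this formulation, and \cite{AH} for the $T(1)$
theorem with no restriction on atoms. The second part is
\cite[Thm.~2.7]{BB1}.

The cancellation condition is usually imposed at every $x$, which comes to the
same thing. Given $x$ and $s$, choose a nonexceptional $x'$ with
$\rho(x,x')<s/(M\Lambda)$. The integral of $K(x,\cdot)$ over
$\{\rho'(x,\cdot)>s\}$ differs from that of $K(x',\cdot)$ over
$\{\rho'(x',\cdot)>s\}$ by a bounded amount. To see this, use (\ref{smooth})
on the intersection of the two sets, and (\ref{size}) on the rest of each,
where the distance from the centre is comparable to $s$. The same holds for
the transposed kernel.

\begin{theorem}[{\cite[Thms.~2.5, 3.1]{BC}}]\label{Comm}
Let $T$ be linear and bounded on $L^{2}(G)$, and suppose that
$Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for a.e.\ $x$ outside the support of $f$,
where $K$ satisfies (\ref{size}) and (\ref{smooth}) with $\nu=0$. Then
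\[
\|T(uf)-uTf\|_{L^{p}}\leq c\|u\|_{BMO(G)}\|f\|_{L^{p}},\qquad1<p<\infty,
\]
where $c$ depends also on $p$, the kernel constants and the $L^{2}$ norm of
$T$.
\end{theorem}

\begin{theorem}\label{Frac}
Let $0<\nu<1$ and $If(x)=\int_{y\neq x}K(x,y)f(y)\,d\mu(y)$.

(i) If $0\leq K\leq C_{K}V^{\nu-1}$, $1<p<1/\nu$ and $1/q=1/p-\nu$, then $I$ is
bounded from $L^{p}(G)$ to $L^{q}(G)$. The operator with kernel
$K(x,y)|u(x)-u(y)|$ is bounded between the same spaces, with norm at most
$c\|u\|_{BMO(G)}$.

(ii) If $K$ satisfies (\ref{size}) and (\ref{smooth}), then $I$ is bounded on
$C^{\eta}(G)$ for $0<\eta<\min\{\beta,\nu\}$.
\end{theorem}

For (i) see \cite{GV} and \cite[Thms.~3.3, 3.7]{B}; for (ii) see
\cite[Thm.~2.11]{BB1}. Atoms, which some sources exclude, do not affect the two
bounds for $I$. The first follows from the weak-type Young inequality, since
$\mu(\{y\neq x:V(x,y)<t\})\leq ct$. The second follows by splitting the
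integral for $If(x)-If(x_{0})$ at $\rho(x_{0},y)=M\rho(x_{0},x)$.

\begin{thebibliography}{99}

\bibitem{AH} P. Auscher, T. Hyt\"onen, Orthonormal bases of regular wavelets in
spaces of homogeneous type, \emph{Appl. Comput. Harmon. Anal.} 34 (2013),
266--296.

\bibitem{B} M. Bramanti, Commutators of integral operators with positive
kernels, \emph{Le Matematiche} 49 (1994), 149--168.

\bibitem{BB1} M. Bramanti, L. Brandolini, Schauder estimates for parabolic
nondivergence operators of H\"ormander type, \emph{J. Differential Equations}
234 (2007), 177--245.

\bibitem{BB2} M. Bramanti, L. Brandolini, \emph{H\"ormander Operators}, World
Scientific, 2023.

\bibitem{BC} M. Bramanti, M. C. Cerutti, Commutators of singular integrals on
homogeneous spaces, \emph{Boll. Un. Mat. Ital. B} (7) 10 (1996), 843--883.

\bibitem{BF} M. Bramanti, M. S. Fanciullo, The local sharp maximal function and
BMO on locally homogeneous spaces, arXiv:1511.02384.

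\bibitem{BZ} M. Bramanti, M. Zhu, Local real analysis in locally homogeneous
spaces, \emph{Manuscripta Math.} 138 (2012), 477--528; arXiv:1101.5561.

\bibitem{CR} M. Calzi, E. Rizzo, Vector-valued singular integrals on locally
doubling spaces, arXiv:2602.06010.

\bibitem{C} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and
the Cauchy integral, \emph{Colloq. Math.} 60/61 (1990), 601--628.

\bibitem{CW} R. R. Coifman, G. Weiss, \emph{Analyse harmonique non-commutative
sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{GV} A. E. Gatto, S. V\'agi, Fractional integrals on spaces of
homogeneous type, in \emph{Analysis and Partial Differential Equations},
Lecture Notes in Pure and Appl. Math. 122, Dekker, 1990, 171--216.

\bibitem{HK1} T. Hyt\"onen, A. Kairema, Systems of dyadic cubes in a doubling
metric space, \emph{Colloq. Math.} 126 (2012), 1--33; arXiv:1012.1985.

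\bibitem{HK2} T. Hyt\"onen, A. Kairema, What is a cube?, \emph{Ann. Acad. Sci.
Fenn. Math.} 38 (2013), 405--412; arXiv:1209.2885.

\bibitem{KRS} A. K\"aenm\"aki, T. Rajala, V. Suomala, Existence of doubling
measures via generalised nested cubes, \emph{Proc. Amer. Math. Soc.} 140
(2012), 3275--3281; arXiv:1011.0683.

\bibitem{MS} R. A. Mac\'{\i}as, C. Segovia, A well-behaved quasi-distance for
spaces of homogeneous type, \emph{Trabajos de Matem\'atica} 32, Instituto
Argentino de Matem\'atica, 1981.

\end{thebibliography}

\end{document}
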